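# Random minors of planar maps and the universality of the Brownian map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be a uniform $q$-angulation of the sphere with $n$ vertices, for any $q\ge3$, or more generally a regular critical Boltzmann map. We give the edges independent lengths with an arbitrary common law on $[0,\infty]$, so that edges may be contracted or deleted. We find a necessary and sufficient condition for the resulting metric to be asymptotically a positive multiple of the graph distance on a dense cluster, which then converges to the Brownian map. The condition says that the contracted edges are subcritical, that the surviving edges are supercritical, and that the finite lengths have a tail $o(t^{-4})$. The percolation threshold is explicit.

## 1. Introduction

This paper determines how far the edge lengths of a large random planar map can be perturbed without changing its scaling limit. Le Gall [LG13] proved that uniform $q$-angulations converge to the Brownian map when $q=3$ or $q$ is even and all edges have length one. We allow every $q\ge3$ and every law of the lengths, including the values $0$ and $\infty$.

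A planar map is a finite connected multigraph drawn on the sphere without crossings, up to orientation-preserving homeomorphism. It is rooted if an oriented edge is distinguished, and pointed if a vertex is distinguished. Let $\mathbf q=(q_k)_{k\ge1}$ be a regular critical weight sequence, as defined in Section 2.1. Let $M_n$ be a rooted map with $n$ vertices, chosen with probability proportional to $\prod_f q_{\deg f}$, where the product is over faces. We only consider values of $n$ for which this makes sense. Uniform $q$-angulations are the special case of a single nonzero weight.

We write $\mathbf m_n$ for the vertex set of $M_n$ and $d$ for the graph distance. There is a constant $b>0$ such that

$$(\mathbf m_n,\,b\,n^{-1/4}d)\xrightarrow[n\to\infty]{(d)}(\mathbf m_\infty,D),\tag{1}$$

where the limit is the Brownian map.

Let $\xi$ be a random variable with values in $[0,\infty]$, and give the edges of $M_n$ independent lengths distributed as $\xi$. Let $d_\xi(x,y)$ be the least total length of a path from $x$ to $y$. A *finite-length cluster* is a connected component of the graph formed by the edges of finite length. With the constant $c_+$ defined in Section 2.1, set

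$$a=\sum_{k\ge1}(k-1)\,q_k\,c_+^{k-2},\qquad p_c=\frac{a-1}{a+1}.$$

For triangulations, $p_c=(2\sqrt3-1)/11$. For $2k$-angulations, $a=4^{k-1}/\binom{2k-2}{k-1}$, which gives $p_c=1/3$ for quadrangulations and $p_c=5/11$ for hexangulations.

**Theorem 1.1.** *The following two properties are equivalent.*

*(A) $P(\xi=0)<p_c<P(\xi<\infty)$, and $t^4P(t<\xi<\infty)\to0$ as $t\to\infty$.*

*(B) There exist a constant $\mathbf c\in(0,\infty)$ and finite-length clusters $\mathcal C_n$ of $M_n$ such that*

$$n^{-1/4}\Big(\max_{v\in\mathbf m_n}d(v,\mathcal C_n)+\max_{x,y\in\mathcal C_n}|d_\xi(x,y)-\mathbf c\,d(x,y)|\Big)\xrightarrow[n\to\infty]{(P)}0.\tag{2}$$

*When they hold, $\mathcal C_n$ is the largest finite-length cluster with probability tending to $1$, and*

$$\Big(\mathcal C_n,\frac b{\mathbf c}\,n^{-1/4}d_\xi\Big)\xrightarrow[n\to\infty]{(d)}(\mathbf m_\infty,D)$$

*in the Gromov–Hausdorff sense, jointly with (1) and with the same limit.*

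Points at $d_\xi$-distance zero are identified in the last display. Taking $\xi\in\{0,1,\infty\}$ gives a statement about random minors. Delete each edge with probability $\alpha$, contract it with probability $\beta$, and keep it otherwise. If $\beta<p_c<1-\alpha$, the giant component of the minor, with its own graph distance, converges to the Brownian map. The case $\beta=0$ concerns the chemical distance in supercritical percolation.

The tail condition only serves to exclude a few remote vertices, as the next result shows.

**Theorem 1.2.** *Suppose that $P(\xi=0)<p_c<P(\xi\le K)$ for some $K<\infty$. Then (2) holds, with no moment assumption, when $\mathcal C_n$ is the largest component of the graph of edges of length at most $K$.*

We recall the construction of the limit. Let $\mathbf e$ be a normalized Brownian excursion, coding a real tree $\mathcal T_{\mathbf e}$. Given $\mathbf e$, let $Z$ be the centered Gaussian process on $[0,1]$ with covariance $\min_{[s,t]}\mathbf e$. View $[0,1]$ as a circle and put

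$$D^\circ(s,t)=Z_s+Z_t-2\max\big(\min_{[s,t]}Z,\ \min_{[t,s]}Z\big).$$

Then $D$ is the largest pseudometric below $D^\circ$ that vanishes on pairs of times coding the same point of $\mathcal T_{\mathbf e}$. The space $\mathbf m_\infty$ is the associated quotient, with projection $\mathbf p:[0,1]\to\mathbf m_\infty$. Its volume measure is the image of Lebesgue measure.

The convergence (1) was proved by Le Gall [LG13] for triangulations and for bipartite weights, and independently by Miermont [Mi13] for quadrangulations. Addario-Berry and Albenque [ABA] treated the remaining regular critical weights, and Marzouk [Ma18, Ma22] went further in the bipartite case. We use (1) and do not give a new proof of it.

Random edge lengths were introduced in this setting by Curien and Le Gall [CLG], who proved (2) for triangulations with lengths in a compact subset of $(0,\infty)$. Lehéricy [Le] did the same for quadrangulations and general maps. Stufler [St] treated simple triangulations with positive light-tailed lengths. These works rely on skeleton decompositions specific to each model, and they exclude deletion and contraction.

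Peeling was applied to percolation by Angel [An]. The value of $p_c$ was found for half-planar triangulations and quadrangulations in [AC], and for bipartite Boltzmann maps in [CR]. Our explorations are variants of those in these papers. Bernardi, Curien and Miermont [BCM] showed that supercritical clusters of Boltzmann triangulations are regular critical Boltzmann maps. We use their decomposition, with a different proof that covers all weights. On $\mathbb Z^d$, the analogues of our two thresholds appear in [Ke, AP, CT].

Let us outline the proof. Its core is a rigidity theorem for metrics obtained by placing independent shortcuts inside the faces of a Boltzmann map. We cut the map along a geodesic to get a slice, and define a constant $\chi$ as the asymptotic cost of following the boundary from inside. A slice is very unlikely to have a cheaper route from its base to its apex. Otherwise, copies of this route would occur with positive density along every long geodesic and would lower $\chi$. This type of contradiction is reminiscent of [GM]. A geometric argument in the Brownian map then shows that the whole metric is $\chi$ times the graph distance.

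We apply this theorem to the giant cluster of edges of length at most $K$. Both $d$ and $d_\xi$ are metrics of the above type on that cluster, so they are proportional to each other.

Section 2 collects the known results that we need. Section 3 contains the main estimate, and Section 4 proves the rigidity theorem. Section 5 deals with percolation. Section 6 proves Theorem 1.2 and the implication (A)⇒(B), and Section 7 proves the converse. Section 8 lists open problems. Two lemmas on trees are proved in the Appendix.

**Notation.** The letters $C$ and $\theta$ denote positive constants, respectively large and small, which may change from line to line. "With high probability" (w.h.p.) means with probability tending to $1$. Balls and diameters refer to $d$ unless otherwise stated.

## 2. Boltzmann maps and their codings

### 2.1. Weight sequences

We assume that $q_k>0$ for some $k\ge3$. If some odd degree has positive weight, we assume that this holds for an odd degree $k\ge3$. Otherwise $\mathbf q$ is called bipartite.

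Let $\mathbb W$ be the measure on rooted maps with masses $\prod_fq_{\deg f}$, and let $\mathbb W^\bullet$ be the analogous measure on rooted pointed maps. We extend both measures to include auxiliary randomness such as edge lengths. The sequence $\mathbf q$ is *admissible* if $\mathbb W^\bullet$ is finite. In that case, put $U(y)=\sum q_ky^{k-1}$ and let $(R,S)$ be the smallest nonnegative solution of

$$R=1+[z^1]\,U(Rz+S+z^{-1}),\qquad S=[z^0]\,U(Rz+S+z^{-1}).$$

Set $c_+=S+2\sqrt R$. The sequence is *regular* if $U(y)<\infty$ for some $y>c_+$. It is *critical* if the branching process of Section 2.2 is critical; otherwise that process is subcritical. These definitions are equivalent to those of [MM, Mi06].

For a regular critical sequence, the coding by trees gives the standard estimates

$$\mathbb W(|V|=n)\asymp n^{-5/2},\qquad \mathbb W(|E|\ge C|V|+x)\le Ce^{-\theta x},\tag{3}$$

where $V$ and $E$ are the vertex and edge sets. The convergence (1) holds in the Gromov–Hausdorff–Prokhorov sense, for the uniform measure on $\mathbf m_n$ [ABA, Ma18]. The limit is a geodesic space homeomorphic to the sphere [LGP], and its volume measure has full support and no atoms.

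We use two consequences. First, sets of diameter $o(n^{1/4})$ contain $o(n)$ vertices, uniformly. Second, since the sphere has no cut point, we have the following property.

**(NB)** For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, the following holds with probability at least $1-\varepsilon$. For every vertex $z$, any two vertices outside $B(z,\varepsilon n^{1/4})$ are joined by a path that avoids $B(z,\delta n^{1/4})$.

We will often use the following *re-rooting remark*. Suppose that a property $A_m$ of a map, an oriented edge and a vertex satisfies $\mathbb W^\bullet(A_m)\le Ce^{-\theta m}$. Then the $\mathbb W$-mass of the maps in which some oriented edge and some vertex satisfy $A_m$ also decays exponentially. Indeed, re-rooting costs a factor at most $2|E|$, and (3) handles the event $|E|>e^{\theta m/2}$.

The letter $\Lambda$ will denote nonnegative variables with an exponential tail under $\mathbb W$. Such a variable is $O(\log n)$ w.h.p. after conditioning on any event of mass at least $n^{-C}$.

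We also record an elementary bound of Fuk–Nagaev type.

**Lemma 2.1.** *Let $Y_1,Y_2,\dots\ge0$ satisfy $E[Y_i^{7/5}\mid Y_1,\dots,Y_{i-1}]\le C$. For every $A$ there is $\delta>0$ such that, for large $x$,*

$$P\Big(\sum_{i\le\delta x}Y_i\ge x,\ \max_{i\le\delta x}Y_i\le\delta x\Big)\le x^{-A}.$$

*Proof.* The probability that at least $j$ terms exceed $x^{9/10}$ is at most $(Cx^{-13/50})^j$. For small $\delta$, Chernoff's bound shows that the terms truncated at $x^{9/10}$ add up to more than $x/2$ with probability at most $\exp(-\theta x^{1/10})$. Take $j$ large and then $\delta<1/(2j)$. ∎

### 2.2. Slices and trees

We use the slice decomposition of Bouttier and Guitter [BG], which is equivalent to the bijection of [BDG]. Consider the following branching process with two types, $\mathsf R$ and $\mathsf S$.

A node of type $\mathsf R$ is a *leaf* with probability $1/R$. Every other node carries a word of some length $k-1\ge0$ in the letters $\mathsf R,\mathsf S,\mathsf B$. We require $\#\mathsf R-\#\mathsf B=1$ for type $\mathsf R$, and $\#\mathsf R=\#\mathsf B$ for type $\mathsf S$. The probability of a word is $q_kR^{\#\mathsf R}S^{\#\mathsf S}$, divided by $R$ or by $S$ according to the type. Each letter $\mathsf R$ or $\mathsf S$ is a child of that type, and the letters $\mathsf B$ are called *buds*. In the bipartite case only type $\mathsf R$ occurs.

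Draw each non-leaf node as a $k$-gon, with one side facing its parent and one side for each letter. Glue each child polygon to the corresponding side of its parent. Going around the resulting figure from the root side, we visit the corners in *contour order*.

The *height* starts at $0$, decreases by $1$ across a bud, and increases by $1$ across a side that carries a leaf. It changes by $1$ over a subtree of type $\mathsf R$, and by $0$ over a subtree of type $\mathsf S$. We use the following notation:

- $h(v)$ is the height at which the node $v$ is entered, and $T_v$ is the subtree at $v$;
- $|T|$ is the number of leaves;
- $-H$ is the minimal height;
- $\kappa_i$ is the first corner of height $-i$, for $0\le i\le H$.

Glue each leaf side to the first later bud that cancels its increment. The result is the *slice* of $T$. Its left boundary consists of the $H$ unmatched buds and passes through $\kappa_0,\dots,\kappa_H$. Its right boundary consists of the unmatched leaf sides. The slice of $T_v$ is a part of the slice of $T$.

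If the root has type $\mathsf R$, glue the right boundary to the root side and the left boundary. This gives a map $M(T)$ with $|T|+1$ vertices, rooted at the root side and pointed at $\kappa_H$. Heights are distances to $\kappa_H$, minus $H$. The edges of $M(T)$ correspond to the non-root nodes.

This construction is a weight-preserving bijection onto the rooted pointed maps whose root edge is oriented toward the marked vertex. The slice is $M(T)$ cut along a geodesic that starts with the root edge.

From now on $T$ is the random tree with root of type $\mathsf R$, and $T_n$ is $T$ conditioned on $|T|=n-1$. A map with $n$ vertices has between $n(n-1)$ and $n|E|$ pairs formed by a vertex and an edge oriented toward it. Hence, on $\{|E|\le Cn\}$, the laws of $M(T_n)$ and $M_n$ as unrooted maps have bounded densities with respect to each other.

Similarly, pick distinct uniform vertices $u,u'$ of $M_n$ and an edge $e$ from $u$ toward $u'$. On the same event, the law of $(M_n,e,u')$ has a bounded density with respect to that of $M(T_n)$.

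We have

$$P(|T|=n-1)\asymp n^{-3/2},\qquad P(T\text{ has at least }x\text{ nodes})\le Cx^{-1/2},\tag{4}$$

$$P(\max|\text{height}|\ge r)\le Cr^{-2},\qquad P(H\ge r,\ |T|\ge r^4)\ge\theta r^{-2}.\tag{5}$$

The estimates (4) are standard for critical branching processes. The first bound in (5) follows from the invariance principle for labels in forests [Mi08], applied as in [Mi06]: it implies that $r^2$ independent trees have labels of order $r$. The second follows from (1), (4) and the preceding comparison of laws.

In the non-bipartite case, a node of either type has, with positive probability, a first letter of the other type. For type $\mathsf S$ we may take the word $\mathsf R^j\mathsf B^j$, with all children but the first being leaves. So the tail bounds in (4) and (5) also hold for a root of type $\mathsf S$.

We explore trees in contour order, revealing the word of a node when it is entered. At any stopping time, the subtrees of the nodes not yet entered are independent, given their types.

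### 2.3. Peeling

Let $W_\ell$ and $W^\bullet_\ell$ be the total weights of the unpointed and pointed maps with a root face of degree $\ell$. This face receives no weight, and $\ell$ is called the perimeter. We set $W_0=W_0^\bullet=1$.

For every admissible sequence, $W_\ell\le W_\ell^\bullet\le c_+^\ell$ and $W_\ell^{1/\ell}\to c_+$. Here and below, $\ell$ is even in the bipartite case. For regular critical sequences [Bu],

$$W^\bullet_\ell\asymp c_+^\ell\,\ell^{-1/2},\qquad W_\ell\sim C\,c_+^\ell\,\ell^{-5/2}.$$

To *peel* a side of the root face is to delete its edge. Either a face of some degree $k$ is revealed and merged with the root face, or the edge is a bridge. In the second case we keep one component and discard the other, which we call a *bubble*. A bubble of perimeter $j$ is a left or a right bubble according to whether its $j$ sides precede or follow the peeled side.

Give mass $q_kc_+^{k-2}$ to a face of degree $k$, and mass $W_jc_+^{-j-2}$ to each of the two bubbles of perimeter $j$. By [Bu], this defines a probability distribution under which the increment of the perimeter is centered. These two properties give

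$$\sum_{j\ge0}(j+1)W_jc_+^{-j-2}=\frac{a-1}2.\tag{6}$$

Independent steps with this distribution will be called *free steps*.

Consider the pointed maps of perimeter $\ell_0$, and always keep the component that contains the marked vertex. The maps whose peeling starts with a given sequence of steps, ending at perimeter $\ell$, have total weight

$$P(\text{the free steps form this sequence})\times c_+^{\ell_0-\ell}\,W_\ell^\bullet.\tag{7}$$

Given these steps, the bubbles and the remaining map are independent Boltzmann maps. For unpointed maps and any rule for choosing the component, the weight is at most the same expression with $W_\ell$. In all cases it is at most $c_+^{\ell_0}$ times the probability for free steps.

**Lemma 2.2.** *For large $\ell$, a Boltzmann map of perimeter $\ell$, pointed or not, has with probability at least $\theta$ both $\ell^2$ or more vertices and a vertex at distance at least $\sqrt\ell$ from its boundary.*

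*Proof.* A pointed map is coded by a word of length $\ell$ with $\#\mathsf R=\#\mathsf B$, whose letters $\mathsf R$ and $\mathsf S$ carry independent trees [BG]. The heights along the word form a bridge of a lazy simple random walk. With probability at least $1/2$, this bridge has oscillation at most $C\sqrt\ell$ and at least $\theta\ell$ letters $\mathsf R$.

By (5), with probability at least $\theta$, one of the trees then has $H\ge(C+1)\sqrt\ell$ and at least $\ell^2$ leaves. This proves the pointed case. By (4), we may also require at most $C'\ell^2$ vertices, for large $C'$. Forgetting the marked vertex gives the unpointed case, because $W^\bullet_\ell\asymp\ell^2W_\ell$. ∎

### 2.4. Geodesics in the Brownian map

Let $s_*$ be the time at which $Z$ is minimal, and let $x_*=\mathbf p(s_*)$. For $s\in[0,1]$, the *simple geodesic* $\Gamma_s$ passes, for each $z\in[\min Z,Z_s]$, through the image of the first time after $s$ at which $Z=z$. We use the following almost sure facts from [LG10]; see also [LG13, Sections 2 and 7].

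- The pair $(\mathbf p(0),x_*)$ is distributed as two independent samples from the volume measure.
- For $z<Z_s$, the first time after $s$ at which $Z=z$ codes a leaf of $\mathcal T_{\mathbf e}$. Two times that code leaves have the same image under $\mathbf p$ if and only if $D^\circ$ vanishes on them.
- The geodesics to $x_*$ are exactly the simple geodesics. There is only one from $\mathbf p(0)$, or from the image of any leaf.

**Lemma 2.3.** *Let $\gamma$ be the unique geodesic between two independent samples from the volume measure. Almost surely, for all but countably many $t$, there are two geodesics $L$ and $\widehat L$ with the same endpoints, and otherwise disjoint, such that:*

1. *$L$ contains a neighborhood of $\gamma(t)$ in $\gamma$;*
2. *after removing any nontrivial initial segment, $\widehat L$ is the unique geodesic between its endpoints.*

*Proof.* We may take $\gamma=\Gamma_0$, so that $\gamma(t)=\mathbf p(S_t)$ with $S_t=\inf\{s:Z_s=-t\}$. Let $t\in(0,-\min Z)$ be a continuity point of the increasing function $t\mapsto S_t$.

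Since $S_t$ codes a leaf, we can find $0<s<S_t<s'<s_*$ such that $s$ and $s'$ code the same point of the tree. By continuity at $t$, the minimum $z_0$ of $Z$ on $[s,s']$ is less than $-t$.

Let $L$ and $\widehat L$ be $\Gamma_s$ and $\Gamma_{s'}$, stopped at level $z_0$. They start at the same point. For $z_0\le z<Z_s$, the first passage times at $z$ after $s$ and after $s'$ code leaves, and $D^\circ$ vanishes on this pair exactly when $z=z_0$. So $L$ and $\widehat L$ meet only at their endpoints.

For $t'$ close to $t$ we have $S_{t'}\in(s,s')$, which gives (1). Property (2) holds because interior points of $\widehat L$ are images of leaves. ∎

## 3. The main estimate

For each $k$, fix a rotation-invariant law for a random pseudometric on the corners of a $k$-gon, such that adjacent corners are at distance at most $1$. Equip the faces of a map with independent samples from these laws.

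A *hop* goes from one corner of a face to another, and its cost is the distance between them. Let $d'(x,y)$ be the least cost of a sequence of hops from $x$ to $y$, in which consecutive hops meet at a common vertex. We call $d'$ a *local metric*. Clearly $d'\le d$.

The same definition makes sense in a slice. Let $X(i,j)$ be the resulting distance from $\kappa_i$ to $\kappa_j$ in the slice of $T$. It satisfies the triangle inequality, and $X(i,j)\le|j-i|$. For $\lambda\in\mathbb R$ and an integer $t\ge1$, set

$$G(\lambda,t)=\limsup_{m\to\infty}\frac{m^2}t\,E\big[(X(m,m+t)-\lambda t)^+;\ H\ge m+t\big].$$

By (5), $G$ is Lipschitz in $\lambda$, uniformly in $t$, and $G(\lambda,t)\ge\theta|\lambda|$ for $\lambda<0$. Also $G(1,t)=0$. So we can define

$$\chi=\min\{\lambda:\ \inf_tG(\lambda,t)=0\}\in[0,1].$$

**Proposition 3.1.** *For every integer $A$, as $s\to\infty$,*

$$P\big(H\le As,\ |X(0,H)-\chi H|\ge10s\big)=o(s^{-2}).$$

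Consider the polygon containing $\kappa_m$ and its ancestors. Let $v_{m,s}$ be the one closest to the root among those entered at a height in $[-m+s,-m+2s]$. Let $O(m,s)$ be the event that $H\ge m$ and there is no such node. The next lemma is proved in the Appendix.

**Lemma 3.2.** *The quantity $\varepsilon(s)=\limsup_{m\to\infty}m^2P(O(m,s))$ tends to $0$ as $s\to\infty$.*

*Proof of Proposition 3.1.* We start with upward deviations. Fix $t$. On $\{s\le H\le As\}$,

$$X(0,H)-\chi H\le s+t+\sum_m\big(X(m,m+t)-\chi t\big)^+\mathbf 1_{\{H\ge m+t\}},$$

where $m$ runs over $s,s+t,s+2t,\dots$ up to $As$. The sum has expectation at most $C(G(\chi,t)+o(1))/s$. By Markov's inequality, the probability that $H\le As$ and $X(0,H)\ge\chi H+10s$ is at most $C(G(\chi,t)+o(1))s^{-2}$. Since $\inf_tG(\chi,t)=0$, this probability is $o(s^{-2})$.

We turn to downward deviations. Call a tree of either type *good* if $H\le As$ and $X(0,H)\le\chi H-10s$. A good tree has $H\ge10s$. Since $\chi\le1$, it satisfies

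$$X(i,j)\le\chi(j-i)-s\qquad\text{for }i\in[2s,3s],\ j\in[H-s,H].\tag{8}$$

Suppose, for a contradiction, that $P(T\text{ is good})\ge\theta s^{-2}$ for infinitely many $s$. The same then holds for type $\mathsf S$, by taking a good first child as in Section 2.2. By (5), there is $p>0$ such that, for these values of $s$ and for both types,

$$P(\text{good}\mid H\ge r)\ge p\qquad\text{for }s\le r\le2s.\tag{9}$$

Fix $t$, then one of these values $s\ge t$, then a multiple $J$ of $t$. Put $L=(A+2)s$ and $B=JL$. For $m>2s$ and $0\le l\le J$, let $m_l=m+lL$. Let $\mathcal F_l$ be the information available when the contour first reaches height $-m_l+2s$, or ends. Let $Y_l$ be the indicator of the event that $H\ge m_l$, that the node $v_l=v_{m_l,s}$ exists, and that its subtree is not good.

The variable $Y_l$ is $\mathcal F_{l+1}$-measurable. Indeed, if the subtree at $v_l$ is unfinished when the contour reaches $-m_{l+1}+2s$, its depth exceeds $As$, so it is not good.

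Next, $E[Y_l\mid\mathcal F_l]\le1-p$. To see this, consider the nodes entered at a height in $[-m_l+s,-m_l+2s]$ that have no strict ancestor with this property. None of them has been revealed in $\mathcal F_l$. Such a node $v$ equals $v_l$ exactly when it is entered before $\kappa_{m_l}$ and $H(T_v)\ge m_l+h(v)$. These events are disjoint, and (9) applies to each of them.

Comparing $\sum Y_l$ with its compensator, and noting that all $Y_l$ vanish if $H<m-2s$, we obtain

$$E\Big[\Big(\sum_{l<J}Y_l-(1-p)J\Big)^+\Big]\le\sqrt J\;P(H\ge m-2s).\tag{10}$$

Now work on $\{H\ge m+B\}$, and divide $[m,m+B]$ into tiles of length $t$. Let $N$ be the number of $l<J$ such that $v_l$ exists and has a good subtree.

For such an $l$, the first corners of relative heights $-i$, for $i\ge2s$, in the subtree are also first corners of the corresponding heights in $T$. By (8), some interval of $[m_l,m_{l+1}]$ made of whole tiles can therefore be crossed at a cost at most $\chi$ times its length, minus $s$. Crossing the other tiles one by one gives

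$$X(m,m+B)\le\chi B-sN+\sum_{\text{tiles}}(X-\chi t)^+.$$

Moreover, $N=J-\sum_lY_l-\sum_l\mathbf 1_{O(m_l,s)}$. Put $\eta=p/(A+2)$, so that $\eta B=spJ$. Then

$$\big(X(m,m+B)-(\chi-\eta)B\big)^+\le\sum_{\text{tiles}}(X-\chi t)^++s\sum_l\mathbf 1_{O(m_l,s)}+s\Big(\sum_lY_l-(1-p)J\Big)^+.$$

Take expectations, use (10), and let $m\to\infty$. We get

$$G(\chi-\eta,B)\le G(\chi,t)+\varepsilon(s)+CJ^{-1/2}.$$

The right-hand side can be made arbitrarily small, while $\eta$ stays fixed. This contradicts the definition of $\chi$. ∎

## 4. Rigidity of local metrics

Let $M^{(N)}$ have the law $\mathbb W(\,\cdot\mid N\le|V|\le2N)$.

**Theorem 4.1.** *Let $d'$ be a local metric. Assume that, for some $\delta>0$, we have $d'\ge\delta d-o(N^{1/4})$ on $M^{(N)}$, uniformly and in probability. Then $\chi\ge\delta$, and*

$$N^{-1/4}\max_{x,y}|d'(x,y)-\chi\,d(x,y)|\xrightarrow[N\to\infty]{(P)}0.$$

*Proof.* Rescale all distances by $b|V|^{-1/4}$, and sample independent uniform vertices $u_1^N,u_2^N,\dots$. For $k\neq l$, choose an edge from $u_k^N$ toward $u_l^N$. This defines a slice, cut along a geodesic $\gamma^N_{kl}$.

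By Proposition 3.1 and the comparison of laws in Section 2.2, the rescaled value of $X(0,H)-\chi H$ in this slice tends to $0$ in probability. The rescaled maximal face degree also tends to $0$, since face degrees have exponential tails.

By Skorokhod's theorem, we may assume that these convergences and the hypothesis hold almost surely. We may also assume that the maps converge to $(\mathbf m_\infty,D)$, and that $u_k^N\to u_k$, where the $u_k$ are independent samples from the volume measure. They form a dense set.

Fix an outcome. Since $d'\le d$, every subsequence has a further subsequence along which $d'$ converges uniformly to some $D'$. We have $\delta D\le D'\le D$. The metric $D'$ is geodesic, because single hops have vanishing cost. It suffices to prove that $D'=\chi D$.

Paths in a slice project to paths in the map. So $D'(u_k,u_l)\le\chi D(u_k,u_l)$, and by density $D'\le\chi D$. We write $\mathcal L'$ for length with respect to $D'$.

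*Step 1: detours.* Let $\sigma$ be the unique $D$-geodesic between two distinct points $x$ and $y$. Let $\Gamma$ be a path from $x$ to $y$ that meets $\sigma$ only at its endpoints. We claim that

$$\mathcal L'(\Gamma)\ge\chi D(x,y).\tag{11}$$

Fix $\varepsilon>0$. Choose a subpath $\Gamma^\circ$ that is disjoint from $\sigma$ and whose endpoints lie within $\varepsilon$ of $x$ and $y$. Let $\rho=D(\Gamma^\circ,\sigma)>0$. By uniqueness of $\sigma$ and compactness, we can choose $u_k$ and $u_l$ within $\varepsilon$ of $x$ and $y$ so that every geodesic between them stays within $\rho/3$ of $\sigma$.

Subdivide $\Gamma^\circ$ finely, approximate the subdivision points by vertices, and join consecutive ones by $d'$-optimal paths. By the assumed lower bound on $d'$, these paths stay within $\rho/3$ of $\Gamma^\circ$ for large $N$. They therefore avoid $\gamma_{kl}^N$. Their concatenation is a path in the slice, of cost at most $\mathcal L'(\Gamma)+o(1)$.

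From its first vertex, follow a graph geodesic toward $u_k^N$ until it meets the cut, and then follow the boundary of the slice to $\kappa_0$. This costs at most $4\varepsilon+o(1)$. Connect the last vertex to $\kappa_H$ in the same way. In the limit, $\chi D(u_k,u_l)\le\mathcal L'(\Gamma)+8\varepsilon$, and (11) follows.

*Step 2: the length of a geodesic.* Let $\gamma$ be the $D$-geodesic from $u_k$ to $u_l$. Take $L$ and $\widehat L$ as in Lemma 2.3, with common $D$-length $\ell$.

Apply (11) with $\sigma=\widehat L([\varepsilon,\ell])$, and with the path that runs back along $\widehat L([0,\varepsilon])$ and then along $L$. Letting $\varepsilon\to0$ gives $\mathcal L'(L)\ge\chi\ell$. Since $D'\le\chi D$, every segment of $L$ has $D'$-length exactly $\chi$ times its $D$-length.

So the Lipschitz function $t\mapsto\mathcal L'(\gamma([0,t]))$ has derivative $\chi$ almost everywhere. Hence $\mathcal L'(\gamma)=\chi D(u_k,u_l)$.

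*Step 3: conclusion.* Let $\Gamma$ be a $D'$-geodesic from $u_k$ to $u_l$. Replace each of its excursions away from $\gamma$ by the segment of $\gamma$ with the same endpoints. Each such segment is the unique $D$-geodesic between its endpoints. By (11), the replacement does not increase the $D'$-length.

The new path is continuous and stays in $\gamma$, so it covers $\gamma$. Hence $D'(u_k,u_l)\ge\mathcal L'(\gamma)=\chi D(u_k,u_l)$. By density, $D'=\chi D$. ∎

## 5. Percolation estimates

Declare each edge open with probability $p$, independently. An *open cluster* is a component of the graph of open edges, possibly a single vertex. A *dual cluster* is a maximal set of faces connected across closed edges.

### 5.1. Two explorations

To *test* a side of the root face means to read the status of its edge if that edge has never been tested, and to toss a fresh $p$-coin otherwise. The results are independent $p$-coins, independent of the map.

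We peel the tested side exactly when the result is "closed". A closed edge is thus deleted at its first test, so the result "open" is always truthful. The result "closed" is truthful at a first test.

**The primal exploration.** Some corners of the root face are black, and they form an arc. Test the side that follows the last black corner. If the result is "open", color the next corner black. When corners are merged by peeling, the merged corner is black if one of them was.

The increment of the number of black corners is at most $1$ for an open result, at most $-(j+1)$ for a left bubble of perimeter $j$ (unless no black corner remains), and at most $0$ otherwise. For free steps, these bounds define a random walk with mean increment

$$p-(1-p)\frac{a-1}2,\tag{12}$$

by (6). This mean has the sign of $p-p_c$.

**The dual exploration.** Some sides of the root face are active, and they form an arc. Test the first active side, which then becomes inactive. If a face is revealed, its other sides become active, at the front of the arc.

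The increment of the number of active sides is at most $k-2$ for a face of degree $k$, at most $-(j+2)$ for a right bubble of perimeter $j$ (unless no active side remains), and at most $-1$ otherwise. For free steps, the mean of these bounds is

$$-1+(1-p)\frac{a+1}2,\tag{13}$$

which has the sign of $p_c-p$.

In both cases the positive part of the increment has an exponential moment. Moreover $\sum_kq_kc_+^ke^{\theta k}<\infty$, which accounts for the degree of the initial root face. So, when the mean is negative, (7) and Chernoff's bound show that the exploration lasts $m$ tests only on a set of mass at most $Ce^{-\theta m}$.

**Lemma 5.1.** *If $p<p_c$, there is $\delta>0$ such that, for all vertices $x,y$, every path from $x$ to $y$ has at least $\delta d(x,y)-\Lambda$ closed edges.*

*Proof.* Let $x$ be the root vertex and $y$ the marked vertex. Run the primal exploration from one black corner at $x$, always keeping the component of $y$.

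Suppose first that an open path joins $x$ to $y$. Consider its longest final part that lies in the remaining map. This part starts either at $x$ or at an endpoint of a peeled open edge. Such an edge had earlier been declared open, so its endpoints were colored. In either case the starting vertex has a black corner.

So the exploration continues until $y$ is black. After $m$ tests, black vertices are within distance $m$ of $x$. The exploration therefore lasts at least $d(x,y)$ tests.

Now suppose that $d(x,y)\ge m$ and that some path from $x$ to $y$ has at most $\delta m$ closed edges. Apply the preceding argument after opening these edges. We find a set $I\subset\{1,\dots,m\}$ with $|I|\le\delta m$ such that the exploration lasts $m$ tests when the results at the times in $I$ are replaced by "open".

For each fixed $I$, this event has $\mathbb W^\bullet$-mass at most $Ce^{C\delta m-\theta m}$, by (12). For small $\delta$, the sum over $I$ is still exponentially small. The re-rooting remark completes the proof. ∎

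**Lemma 5.2.** *Let $p>p_c$.*

*(i) Every dual cluster has diameter at most $\Lambda$.*

*(ii) On the event that the root edge is open, let $F$ be the face of its open cluster that contains the root face of the map. Then $\deg F$ has an exponential tail under $\mathbb W$.*

*Proof.* (i) Run the dual exploration with all sides of the root face active, keeping the component of the marked vertex $y$. By (13), the number of tests has an exponential tail under $\mathbb W^\bullet$. So does the total degree of the revealed faces.

When the exploration stops, the boundary of the remaining map is open, so its inner faces are outside the dual cluster of the root face. If $y$ is incident to that cluster, it is therefore incident to the root face or to a revealed face. Its distance to the root is then at most the total degree of these faces. We conclude by re-rooting.

(ii) Regard the root edge as already tested, and make all other sides of the root face active. When the peeled edge is a bridge, use the following rule. If its other side is active, discard the right bubble, whose sides are all active. Otherwise discard the left bubble, whose sides are all inactive. The number of tests again has an exponential tail.

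We claim that every side of $F$, except the root side, is tested. Such a side belongs to a face of the dual cluster of the root face. That dual cluster enters neither the left bubbles nor the final map, since their boundaries are open.

Next, each revealed face is attached to an earlier one across an edge tested for the first time, which is thus closed. A bridge that cuts off a right bubble is also tested for the first time. Together with revealed faces, it forms a cycle of closed dual edges that separates the bubble from the root edge. So the open cluster of the root meets no right bubble. This proves the claim. ∎

### 5.2. The giant cluster

From now on, $p>p_c$. The diameter of a face of an open cluster means the $d$-diameter of the set of all vertices of the map in or around that face.

**Lemma 5.3.** *With high probability, $M_n$ has an open cluster all of whose faces have diameter $o(n^{1/4})$.*

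*Proof.* Open clusters and dual clusters are the regions cut out by a family of disjoint interface loops on the sphere. Their adjacency graph is therefore a tree, whose edges are the loops.

By Lemma 5.2(i), every dual cluster has diameter $O(\log n)$. By (NB), all vertices at distance more than $o(n^{1/4})$ from a given dual cluster lie in a single component of its complement.

Orient each loop toward the side that contains these distant vertices. Every dual cluster then has an outgoing edge. So a sink of the oriented tree is an open cluster, and it has the required property. ∎

We call this cluster the *giant cluster*. It is $o(n^{1/4})$-dense. Every other open cluster lies in one of its faces, so has diameter $o(n^{1/4})$ and $o(n)$ vertices.

We now use the decomposition of [BCM]. A *filling* of a $k$-gon is a percolated map with a simple boundary of length $k$ and at least one inner face, such that all inner edges touching the boundary are closed. Its weight is the product of the weights of its inner faces and of the probabilities of the states of its inner edges. Let $\widetilde q_k$ be $p^{k/2}$ times the total weight of the fillings of a $k$-gon.

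Under $\mathbb W$, on the event that the root edge is open, its cluster $\mathcal C$ has the Boltzmann measure associated with $\widetilde{\mathbf q}$. Given $\mathcal C$, the fillings of its faces are independent. Their laws depend only on the degree and are rotation invariant. We put tildes on quantities associated with $\widetilde{\mathbf q}$, and write $d_{\mathcal C}$ for the graph distance of a cluster $\mathcal C$.

**Proposition 5.4.** *Let $p>p_c$.*

*(i) The sequence $\widetilde{\mathbf q}$ is regular critical.*

*(ii) For every open cluster $\mathcal C$ and all $x,y\in\mathcal C$, we have $d_{\mathcal C}(x,y)\le C\,d(x,y)+\Lambda$.*

*(iii) With high probability, the giant cluster of $M_n$ has at least $\theta n$ vertices.*

*Proof.* (i) The sequence is admissible, since a cluster has no more vertices than the map. It satisfies the conditions of Section 2.1 on degrees, because $\widetilde q_k\ge p^{k/2}q_k$ and clusters of bipartite maps are bipartite.

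Lemma 5.2(ii) says that $\sum_k\widetilde q_k\widetilde W_ke^{\theta k}<\infty$. Since $\widetilde W_k^{1/k}\to\widetilde c_+$, the sequence is regular.

If it were subcritical, the number of edges of $\mathcal C$ would have an exponential tail. But by (3) and Lemma 5.3, this number exceeds $\theta n^{1/4}$ on a set of mass at least $n^{-C}$. So $\widetilde{\mathbf q}$ is critical.

(ii) A *chain* in $\mathcal C$ is a sequence of distinct faces $f_1,\dots,f_j$, starting at the root face, together with the following data. For each $i<j$, we choose a corner of $f_i$ and a corner of $f_{i+1}$ at a common vertex, and these vertices are distinct.

Splitting these vertices merges the faces of the chain into a single face of degree $\sum k_i$, where $k_i=\deg f_i$. The cluster and its chain can be recovered from the resulting map, the degrees, and at most $\prod k_i$ choices of corners. Since $\widetilde W_\ell\le\widetilde c_+^{\,\ell}$, the integral of $\sum_{\text{chains}}\exp(\theta\sum k_i)$ over chains with $j$ faces is at most

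$$\Big(\sum_kk\,\widetilde q_k\,\widetilde c_+^{\,k}e^{\theta k}\Big)^j\le C^j.$$

By Markov's inequality and re-rooting, all chains in all clusters, from any initial face, satisfy $\sum k_i\le Cj+\Lambda$.

A $d$-geodesic from $x$ to $y$ yields, after loop erasure, a chain of at most $d(x,y)$ faces joining $x$ to $y$. Following the boundaries of these faces proves (ii).

(iii) Let $Y_k$ be the number of vertices of a random filling of a $k$-gon. By (3), $|V|^r$ is $\mathbb W$-integrable for $r<3/2$. Hölder's inequality and Lemma 5.2(ii) then give

$$\sum_k\widetilde q_k\widetilde W_k\,e^{\theta k}E[Y_k^{7/5}]<\infty.$$

So, in the random tree associated with $\widetilde{\mathbf q}$, the number of vertices in the filling of a node has a finite moment of order $7/5$.

Consider the maps with $n$ vertices and at most $Cn$ edges that contain a cluster with between $1$ and $\delta n$ non-loop edges, at most $\delta n$ edges in total, and only fillings with at most $\delta n$ vertices. Re-root such a map on a non-loop edge of this cluster, and mark the tip of that edge. The cluster is then coded by a tree with at most $\delta n+1$ nodes, whose fillings have at least $n$ vertices in total.

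By Lemma 2.1, for small $\delta$ these maps have mass $O(n^{-4})$. The fillings of the giant cluster have $o(n)$ vertices w.h.p. Hence the giant cluster has more than $\delta n$ edges w.h.p. The second bound in (3), applied to $\widetilde{\mathbf q}$, gives (iii). ∎

## 6. Proof of the main result

Assume that $P(\xi=0)<p_c<P(\xi\le K)$. In Sections 6.1 and 6.2, an edge is open if its length is at most $K$.

### 6.1. Maps of random size

The restriction of $d$ to the open cluster $\mathcal C$ of the root is a local metric on $\mathcal C$. The pseudometric attached to a face is the graph distance in its filling.

The same is true of $d_\xi/K$. To see this, represent the length of each open edge as the minimum of two independent variables in $[0,K]$, one for each side. This is done by taking the square root of the conditional survival function. Attach to each face the distance in its filling, computed with these side lengths and the lengths of the inner edges, divided by $K$.

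Choose $\eta>0$ with $P(\xi\le\eta)<p_c$. Proposition 5.4(ii), and Lemma 5.1 applied to the edges of length at most $\eta$, give

$$d\ge\theta\,d_{\mathcal C}-\Lambda,\qquad d_\xi\ge\theta\,d-\Lambda.$$

So Theorem 4.1 applies to $\widetilde{\mathbf q}$ and to both local metrics. Conditionally on $N\le|V(\mathcal C)|\le2N$, we get

$$d=\chi_1d_{\mathcal C}+o(N^{1/4}),\qquad d_\xi=\chi_2d_{\mathcal C}+o(N^{1/4}),$$

uniformly on $\mathcal C$ and in probability, with $\chi_1,\chi_2\in(0,\infty)$. Put $\mathbf c=\chi_2/\chi_1$.

By Proposition 5.4(iii), re-rooting $M^{(N)}$ inside its giant cluster costs a bounded factor, outside an event of vanishing probability. The size of that cluster lies in $[\theta N,2N]$, which is covered by a bounded number of dyadic intervals, each of mass $O(N^{-3/2})$. It follows that, on the giant cluster of $M^{(N)}$,

$$N^{-1/4}\max|d_\xi-\mathbf c\,d|\xrightarrow[N\to\infty]{(P)}0.\tag{14}$$

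### 6.2. Maps of fixed size

We pass from (14) to $M_n$ by removing a small part of the map near the root. We now use the tree associated with $\mathbf q$, with edge lengths attached to its non-root nodes.

For a node $v$ of type $\mathsf R$, let $T^v$ be the tree obtained by replacing $T_v$ with a leaf. This replacement does not change the heights outside $T_v$. The next lemma is proved in the Appendix.

**Lemma 6.1.** *Let $\delta>0$, and let $\mathcal B_n$ be sets of trees with edge lengths such that $P(T\in\mathcal B_n)=o(n^{-1/2})$. With high probability, $T_n$ has a node $v$ of type $\mathsf R$ such that $|T_v|\ge n/2$, $T_v\notin\mathcal B_n$, and all heights in $T^v$ lie in $[-\delta n^{1/4},\delta n^{1/4}]$.*

*Proof of Theorem 1.2.* Let $s=\lfloor\delta n^{1/4}\rfloor$. Call a map *$s$-regular* if it has an open cluster $\mathcal C$ whose faces have diameter at most $s$ and on which $d_\xi\le C_0d+s$. Call it *$s$-good* if, in addition, $|d_\xi-\mathbf cd|\le s$ on $\mathcal C$.

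For a suitable constant $C_0$, Lemma 5.3 and Proposition 5.4(ii) show that $M_n$ is $s$-regular w.h.p. Let $\mathcal B_n$ be the set of trees with $n/2\le|T|\le n$ whose map is not $s$-good. By (14), $P(T\in\mathcal B_n)=o(n^{-1/2})$.

By the comparison of laws in Section 2.2, we may work with $M=M(T_n)$. We may also assume that $H\ge100s$. The probability of the complementary event is small when $\delta$ is small, since small balls contain a small proportion of the vertices.

Take $v$ as in Lemma 6.1, and let $M'=M(T_v)$. Then $M$ is $s$-regular and $M'$ is $s$-good. Let $\mathcal C$ and $\mathcal C'$ be the corresponding clusters.

We compare the two maps, measuring heights as in $T_n$. Since the heights in $T^v$ are at least $-s$, the two boundaries of the slice of $T_v$ are glued to each other in the same way in both maps below height $-s$. Let $Q'\subset V(M')$ be the set of boundary vertices of this slice with height at least $-s$. Let $Q\subset V(M)$ consist of the images of these vertices and of all vertices of the polygons of $T^v$.

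Outside $Q$ and $Q'$, the two maps have the same vertices, incident edges and edge lengths. From any vertex of $Q$ or $Q'$, successive first passages at lower heights, in cyclic contour order, lead to $\kappa_{s+1}$. So $Q$ and $Q'$ have diameter at most $5s$.

For a common vertex $x$, let $\rho(x)$ be its distance to $Q$, which equals its distance to $Q'$. Graph distances between common vertices differ by at most $5s$ in the two maps.

If $\rho(x)>3s$, then $x\in\mathcal C$ if and only if $x\in\mathcal C'$. Indeed, both statements say that some open path from $x$ leaves $B(x,s)$.

Let $x,y\in\mathcal C$ satisfy $\rho(x),\rho(y)>3s$, and take a $d_\xi$-optimal path between them in $M$. If it stays in $\{\rho>3s\}$, it is also a path in $M'$. Otherwise, let $x_1$ be its last vertex in $\mathcal C$ before it first enters $\{\rho\le3s\}$. Let $y_1$ be its first vertex in $\mathcal C$ after it last leaves that set.

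The faces of $\mathcal C$ have diameter at most $s$, so $3s<\rho\le4s$ at $x_1$ and at $y_1$. These two vertices belong to $\mathcal C'$, and they can be joined in $M'$ at a cost at most $Cs$. The same argument works with the roles of the two maps exchanged. Thus the two values of $d_\xi(x,y)$ differ by at most $Cs$.

Every vertex of $\mathcal C$ is within distance $Cs$ of a vertex of $\mathcal C$ with $\rho>3s$. Since $M$ is $s$-regular and $M'$ is $s$-good, we conclude that $|d_\xi-\mathbf cd|\le Cs$ on $\mathcal C$, where $C$ does not depend on $\delta$.

Letting $\delta\to0$ proves (2). The giant cluster is the largest one, by Proposition 5.4(iii). ∎

### 6.3. Proof that (A) implies (B)

Choose $K$ with $P(\xi\le K)>p_c$. Let $\mathcal C_n^K$ and $\mathcal C_n$ be the giant clusters of the edges of length at most $K$ and of finite length, respectively. With high probability, $\mathcal C_n^K\subset\mathcal C_n$.

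By Lemma 5.3 and Proposition 5.4(ii), every vertex of $\mathcal C_n$ is joined to $\mathcal C_n^K$ by a path of $o(n^{1/4})$ edges of finite length. The tail condition and (3) show that the largest finite length in $M_n$ is $o(n^{1/4})$ in probability.

Condition on $M_n$ and on the set of edges of finite length. For each pair of vertices of $\mathcal C_n$, fix a shortest path in $\mathcal C_n$ between them. The lengths of its edges are independent and have a finite moment of order $7/5$. Apply Lemma 2.1 with $x=\varepsilon n^{1/4}$ and $A=12$, and take a union bound over the at most $n^2$ pairs. With high probability, all these paths that have $o(n^{1/4})$ edges have total length at most $\varepsilon n^{1/4}$.

So every vertex of $\mathcal C_n$ is within $o(n^{1/4})$ of some vertex of $\mathcal C_n^K$, for $d$ and $d_\xi$ simultaneously. Theorem 1.2 now gives (2). The last assertions of Theorem 1.1 follow from Proposition 5.4(iii) and (1). ∎

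## 7. Necessity of the conditions

### 7.1. The critical case

**Lemma 7.1.** *Let $p=p_c$. There is $\theta>0$ such that each of the following events has probability at least $\theta$ for infinitely many $n$.*

*(i) Some open cluster of $M_n$ has diameter at least $\theta n^{1/4}$.*

*(ii) No open cluster of $M_n$ is $\theta n^{1/4}$-dense.*

*Proof.* Under $\mathbb W^\bullet$, peel toward the marked vertex, without testing, until the perimeter is at least $\ell$. The free perimeter walk, killed on the nonpositive integers, has a harmonic function of order $\sqrt\ell$ [Bu]. Its upward steps have an exponential moment. By optional stopping, it enters $[\ell,2\ell]$ before being killed with probability at least $\theta\ell^{-1/2}$. By (7), the corresponding event has $\mathbb W^\bullet$-mass at least $\theta/\ell$.

Then run the primal exploration for (i), or the dual exploration for (ii), for at most $\varepsilon\ell^{3/2}$ tests. Start with one black corner or one active side, and restart in the same way whenever none is left.

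We first analyze this with free steps. Let $\Xi$ be the random walk described before (12) or (13). Since $p=p_c$, it is centered. Both $\Xi$ and the perimeter are in the domain of normal attraction of a $3/2$-stable process without positive jumps.

With probability at least $1-C\varepsilon$, both have oscillation at most $\ell/10$. On that event no bubble reaches around the boundary, so the number of black corners or active sides equals $1+\Xi-\min\Xi$, where the minimum is over the past.

Put $r=\varepsilon^{2/3}\ell$. By stable scaling, the following occurs with probability at least $\theta$, where $\theta$ does not depend on $\varepsilon$ once $\ell$ is large. At some time $\Xi-\min\Xi\ge3r$, and the next step is a bubble of perimeter in $[r,2r]$ on the side counted by $\Xi$.

Fix $\varepsilon$ small, and stop just after this step. The remaining perimeter is of order $\ell$. By (7), the event we have described still has mass at least $\theta/\ell$.

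Apply Lemma 2.2 to the bubble and to the remaining map. At the cost of another constant factor, each has at least $\theta\ell^2$ vertices and a vertex at distance at least $\theta\sqrt\ell$ from its boundary. By (3), we can discard the maps with more than $C\ell^2$ vertices. So, for some $n\asymp\ell^2$, this configuration occurs in $M_n$ with probability at least $\theta$.

In the primal case, all boundary vertices of the bubble are black, so they lie in one open cluster. They separate two vertices that are both at distance at least $\theta n^{1/4}$ from them. By (NB), this gives (i).

In the dual case, all sides of the bubble are active. As in the proof of Lemma 5.2(ii), the faces revealed since the last restart provide a cycle of closed dual edges that separates the bubble from the remaining map. Every open cluster misses one of these two pieces, which gives (ii). ∎

### 7.2. Proof that (B) implies (A)

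Assume (B). If $P(\xi<\infty)\le p_c$, the edges of finite length can be coupled inside a critical percolation. Lemma 7.1(ii) then contradicts the density of $\mathcal C_n$. So $P(\xi<\infty)>p_c$. By Lemma 5.3, $\mathcal C_n$ is w.h.p. the only finite-length cluster with diameter of order $n^{1/4}$.

If $P(\xi=0)\ge p_c$, Lemma 7.1(i) gives, with probability bounded below along a subsequence, two vertices with $d_\xi=0$ and $d\ge\theta n^{1/4}$. They must belong to $\mathcal C_n$, which contradicts (2). So $P(\xi=0)<p_c$.

Finally, suppose that $t^4P(t<\xi<\infty)\ge\theta$ for arbitrarily large $t$. Choose $K$ with $P(\xi\le K)>p_c$, and call an edge open if its length is at most $K$. Fix $k\ge3$ with $q_k>0$.

The $k$-gon has a filling of positive weight that contains a *pendant edge*, that is, an edge joining the boundary to a vertex of degree one. To build it, double one side by a closed edge. Then add closed pendant edges inside the resulting digon, together with one closed loop if $k$ is odd, until all faces have degree $k$.

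In the tree associated with $\widetilde{\mathbf q}$, each node of type $\mathsf R$ has a fixed positive probability of being a $k$-gon with this filling. By Chernoff's bound, re-rooting and Proposition 5.4(iii), w.h.p. at least $\theta n$ closed pendant edges are attached to the giant open cluster of $M_n$.

Given the map and the set of open edges, their lengths are independent, with the law of $\xi$ conditioned on $\xi>K$. Take $n\asymp t^4$, with $t$ as above. With probability bounded below, one of these lengths lies in $(t,\infty)$. The endpoints of that edge belong to $\mathcal C_n$, and they satisfy $d=1$ and $d_\xi>t\ge\theta n^{1/4}$. This contradicts (2) and completes the proof of Theorem 1.1. ∎

## 8. Problems

Theorem 1.1 shows that (2) fails when $P(\xi=0)=p_c$ or $P(\xi<\infty)=p_c$. It does not identify a scaling limit in those cases, and we expect both a different normalization and a different limit.

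The constant $\mathbf c$ comes from an infimum, and we have no formula for it. It would be interesting to find the rate at which it vanishes as $P(\xi=0)\uparrow p_c$, and the rate at which it grows as $P(\xi<\infty)\downarrow p_c$.

Finally, the explorations of Section 5 use exponential moments of the face degrees. We do not know whether Theorem 1.1 remains true under a finite variance assumption alone.

## Appendix

*Proof of Lemma 3.2.* Let $N(m,j)$ be the number of nodes entered at a height at most $-m+j$ before the contour reaches $-m$. We first show that, for $j\ge1$,

$$E[N(m,j)]\le Cj^6\,P(H\ge m-j).\tag{15}$$

By (4) and (5), there is a constant $C_1$ such that a tree of either type has $H\ge j$ and at most $C_1j^4$ nodes with probability at least $\theta j^{-2}$.

When a node counted by $N(m,j)$ is entered and no trial is running, start a trial. The trial explores the subtree of that node until the subtree ends or $C_1j^4$ nodes have been seen. Each trial reaches height $-m$ with conditional probability at least $\theta j^{-2}$. Every counted node belongs to a trial, and there is no trial unless $H\ge m-j$. This proves (15).

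Suppose that $m>2s$ and that $O(m,s)$ holds. List the entry heights along the ancestral line of the polygon containing $\kappa_m$, followed by $-m$. Two consecutive terms are heights of corners of the same polygon.

This sequence starts at $0$ and jumps over $[-m+s,-m+2s]$. So some polygon of degree $k>s$ is entered before $\kappa_m$, at a height at most $-m+2k$. The degree of a node is revealed when it is entered, and it equals $k$ with probability at most $Ce^{-\theta k}$. By (15),

$$P(O(m,s))\le C\sum_{k>s}k^6e^{-\theta k}\,P(H\ge m-2k).$$

The terms with $k>m/4$ are exponentially small in $m$. By (5), we get $\varepsilon(s)\le C\sum_{k>s}k^6e^{-\theta k}$. ∎

*Proof of Lemma 6.1.* The nodes of type $\mathsf R$ form a critical one-type Galton–Watson tree with finite variance, whose leaves are the leaves of $T$. Conditioned on its number of leaves and rescaled by $n^{-1/2}$, it converges to a multiple of the tree coded by $\mathbf e$, together with its mass measure [Ko, Ri].

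Let $\mathcal N_\varepsilon$ be the set of nodes $v$ of type $\mathsf R$ in $T_n$ such that $|T^v|\le\varepsilon n$. The minimum of $\mathbf e$ on $[\varepsilon/3,1-\varepsilon/3]$ is of order $\sqrt\varepsilon$. Hence

$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}P\big(|\mathcal N_\varepsilon|\ge\varepsilon^{3/4}\sqrt n\big)=1.\tag{16}$$

For any sets of trees $\mathcal A$ and $\mathcal B$, the branching property gives

$$E\,\#\{v:\ T^v\in\mathcal A,\ T_v\in\mathcal B\}=R\;E\big[|T|;\ T\in\mathcal A\big]\,P(T\in\mathcal B),$$

where $v$ ranges over the nodes of type $\mathsf R$. We combine this identity with (4), (5) and the relation $|T^v|+|T_v|=n$ in $T_n$. For $\varepsilon<1/2$, we obtain three bounds.

- The expected number of $v\in\mathcal N_\varepsilon$ such that $T^v$ has a height outside $[-\delta n^{1/4},\delta n^{1/4}]$ is at most $C\varepsilon n\cdot\delta^{-2}n^{-1/2}=C\varepsilon\delta^{-2}\sqrt n$.
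- The expected number of $v$ with $|T^v|\le\varepsilon^2n$ is at most $C\,E[|T|;\ |T|\le\varepsilon^2n]\le C\varepsilon\sqrt n$.
- The expected number of $v$ with $|T^v|>\varepsilon^2n$ and $T_v\in\mathcal B_n$ is at most $Cn^{3/2}(\varepsilon^2n)^{-1/2}P(T\in\mathcal B_n)=o(\sqrt n)$.

By Markov's inequality, these three kinds of nodes number at least $\varepsilon^{3/4}\sqrt n$ with probability at most $C(1+\delta^{-2})\varepsilon^{1/4}+o(1)$. Any other node of $\mathcal N_\varepsilon$ has the required properties. In view of (16), it remains to let $\varepsilon\to0$. ∎
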